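\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[Fluctuations of boundary driven weakly asymmetric exclusion]
{A short proof of the nonequilibrium fluctuations of boundary driven
weakly asymmetric exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof, under weaker hypotheses, of the theorem of
Gon\c{c}alves, Landim and Milan\'es on the density fluctuations of the
weakly asymmetric exclusion process with reservoirs. It uses neither
heat kernel estimates nor a replacement lemma.
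\end{abstract}

\maketitle

\section{Introduction}

Central limit theorems around a nonlinear hydrodynamic equation are
hard to obtain away from equilibrium, because the equation for the
density field is not closed. For the weakly asymmetric exclusion
process on $\bb Z$ such a theorem was proved by De Masi, Presutti and
Scacciatelli \cite{dps}, and by Dittrich and G\"artner \cite{dg}, who
closed the equation with G\"artner's microscopic Cole-Hopf
transformation \cite{g}. Gon\c{c}alves, Landim and Milan\'es
\cite{glm} extended the second approach to an interval in contact with
two reservoirs.

The purpose of this article is to give a simpler proof of the main
result of \cite{glm}. The original argument rests on fourth moment
bounds for the Cole-Hopf variables, which in turn rest on a bound for
a semi-discrete heat kernel, derived from a logarithmic Sobolev
inequality. It also requires convergence rates for forward and
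backward difference schemes, and the replacement lemma of the entropy
method. We know of no other proof. The more recent and much more
flexible methods of Jara and Menezes \cite{jm} and of Landim and
Sethuraman \cite{ls} are developed on the torus, for initial states of
small relative entropy with respect to a product measure. The theorem
of \cite{glm} allows, for instance, deterministic initial
configurations.

We keep the Cole-Hopf transformation and dispense with all the
estimates just listed, by means of two observations.

The first one is that the exclusion rule controls the high
frequencies. Let $Z^N$ and $Z$ be the microscopic and the macroscopic
Cole-Hopf transforms. To return from $Z^N$ to the density one
linearizes a logarithm, and this requires
$\Vert Z^N-Z\Vert^2_{L^2}=o(N^{-1/2})$. Expand $Z^N-Z$ in the
eigenfunctions of the limiting Laplacian. By Doob's inequality, each of
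the first $L$ modes contributes $O(1/N)$ to the squared norm. Since
there is at most one particle per site, $Z^N$ is Lipschitz, and the
remaining modes together contribute $O(L^{-2})$. The choice $L=N^{1/3}$
gives $N^{-2/3}$, which is enough. The same bound yields tightness.

The second one is that the local equilibrium needed to identify the
noise follows from the law of large numbers for the height function.
Indeed, the local function which gives the intensity of the noise is
also the only nonlinear term in the equation for the height. All other
terms of this equation converge, so this one converges too.

Several ingredients are borrowed. The transformation is due to
G\"artner, and its use for fluctuations to \cite{dg}. Its adaptation to
reservoirs and the identity \eqref{conj} come from \cite{glm}. We write
it in the symmetric form used by Bertini and Giacomin \cite{bg} and,
with Robin boundary conditions, by Corwin and Shen \cite{cs}. The
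splitting of frequencies is an interpolation between a weak norm and a
regularity bound, a familiar device in tightness proofs for interfaces,
see \cite{el}. Identifying the noise from the structure of the
equation, without entropy estimates, is in the spirit of \cite{bg}.
Apart from textbook facts on weak convergence, martingales and
second-order equations on an interval, everything is proved below.

\section{Notation and Results}

\subsection{The model}

Let $E>0$, $\alpha,\beta\in(0,1)$ and $N\ge3$. A configuration is an
element $\eta$ of $\Sigma_N=\{0,1\}^{\{1,\dots,N-1\}}$, and we always
set $\eta(0)=\alpha$, $\eta(N)=\beta$. Let $\Lambda_N=\{0,\dots,N-1\}$.
In the Markov chain $\eta_t$, for each $j\in\Lambda_N$, a particle
crosses the bond $\{j,j+1\}$ to the right and to the left at the
respective rates
\begin{equation}
\label{rates}
N^2\Big(1+\frac EN\Big)\,\eta(j)\,[1-\eta(j+1)]\;,\qquad
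N^2\,\eta(j+1)\,[1-\eta(j)]\;.
\end{equation}
A crossing of the first or of the last bond creates or removes a
particle at site $1$ or $N-1$. We write $\bb P$ and $\bb E$ for the law
and the expectation of the chain started from a measure $\mu_N$.

\subsection{Hydrodynamic limit}

Let $\sigma(\rho)=\rho(1-\rho)$. Given a profile
$\rho_0:[0,1]\to[0,1]$, the macroscopic density $\rho_t(x)$ is the
unique weak solution of
\begin{equation}
\label{burgers}
\partial_t\rho\;=\;\partial_x^2\rho-E\,\partial_x\sigma(\rho)\;,\qquad
\rho_t(0)=\alpha\;,\quad\rho_t(1)=\beta\;,
\end{equation}
which starts from $\rho_0$. The convergence of the empirical measure to
$\rho$ is known, see \cite{blm}, but we shall not use it.

\subsection{Nonequilibrium fluctuations}

The scalar product and the norm of $L^2(0,1)$ are written
$\<\cdot,\cdot\>$ and $\Vert\cdot\Vert$, and $H^1$, $H^2$ are the usual
Sobolev spaces on $(0,1)$. Let $e_n(x)=\sqrt2\sin(n\pi x)$, let
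$\mc H_k$ be the Hilbert space with squared norm
$\sum_{n\ge1}(n\pi)^{2k}\<G,e_n\>^2$, and let $\mc H_{-k}$ be its dual.
In particular, $\mc H_2$ consists of the functions of $H^2$ which
vanish at $0$ and $1$. The density fluctuation field is
\begin{equation*}
Y^N_t(G)\;=\;\frac1{\sqrt N}\sum_{j=1}^{N-1}G(j/N)\,
\{\eta_t(j)-\rho_t(j/N)\}\;.
\end{equation*}
For $G\in\mc H_2$ and $0\le s\le t$, let $G_s=T_{t,s}G$ be the solution
of
\begin{equation}
\label{back}
-\partial_sG_s\;=\;\partial^2_xG_s+E(1-2\rho_s)\,\partial_xG_s\;,\qquad
G_s(0)=G_s(1)=0\;,\quad G_t=G\;.
\end{equation}
We shall see in Lemma \ref{pde} that $T_{t,s}G$ belongs to $\mc H_2$.

\begin{theorem}
\label{main}
Let $T>0$ and $k\ge2$. Let $\rho_0:[0,1]\to[0,1]$ be of class $C^1$,
with $\rho_0(0)=\alpha$ and $\rho_0(1)=\beta$, and assume that
\begin{equation}
\label{hyp}
\sup_N\,\max_{1\le j\le N-1}\,\bb E\Big[\Big(\frac1{\sqrt N}
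\sum_{i=1}^j\{\eta_0(i)-\rho_0(i/N)\}\Big)^2\Big]\;<\;\infty\;.
\end{equation}
Then the laws $Q_N$ of $Y^N$ on $D([0,T],\mc H_{-k})$ are tight, and
every limit point $Q^*$ is carried by $C([0,T],\mc H_{-2})$. Under
$Q^*$, the variables
\begin{equation*}
W(t,G)\;=\;Y_t(G)-Y_0(T_{t,0}G)\;,\qquad 0\le t\le T\;,\quad
G\in\mc H_2\;,
\end{equation*}
form a centered Gaussian family, independent of $Y_0$, with
\begin{equation}
\label{cov}
E_{Q^*}[W(t,G)\,W(s,F)]\;=\;2\int_0^{t\wedge s}\!\!\int_0^1
\sigma(\rho_r)\,(\partial_xT_{t,r}G)\,(\partial_xT_{s,r}F)\,dx\,dr\;.
\end{equation}
Furthermore, for all $F\in\mc H_2$, $Y_0(F)$ is square integrable and
$E_{Q^*}[W(t,G)\,Y_0(F)]=0$.
\end{theorem}

This contains \cite[Theorem 2.1]{glm}, where $k>7/2$, the profile is of
class $C^4$, the test functions are of class $C^5$ on $[0,1]$ and
vanish at the endpoints, and \eqref{hyp} is assumed with a fourth
moment in place of the second one.

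\begin{corollary}
Suppose in addition that the finite-dimensional distributions of
$Y^N_0$ converge. Then $Q_N$ converges. If the initial limit is a
centered Gaussian field with covariance $\mf c$, the limit of $Q_N$ is
centered Gaussian, and the covariance of $Y_t(G)$ and $Y_s(F)$ is the
sum of $\mf c(T_{t,0}G,T_{s,0}F)$ and of the right hand side of
\eqref{cov}.
\end{corollary}

Indeed, all limit points then give the same law to $Y_0$, and by the
theorem this law determines their finite-dimensional distributions.

Section \ref{sec3} sets up the transformation and states two
propositions, from which the theorem is deduced in Section \ref{sec4}.
The propositions are proved in Sections \ref{sec5} and \ref{sec6}.
Section \ref{sec7} contains the few facts we need about the limiting
equations. Throughout, $C$ and the constants implicit in $O(\cdot)$ are
deterministic. Unless otherwise stated they depend only on $E$,
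$\alpha$, $\beta$, $\rho_0$, $T$ and the bound in \eqref{hyp}.

\section{A microscopic Cole-Hopf transformation}
\label{sec3}

We start with the macroscopic transformation. Let $a=E(\alpha-1/2)$,
$b=E(\beta-1/2)$, and let $\mc Af=f''$ be the self-adjoint operator in
$L^2(0,1)$ whose domain consists of the $f\in H^2$ such that
\begin{equation}
\label{robin}
f'(0)=a\,f(0)\;,\qquad f'(1)=b\,f(1)\;.
\end{equation}
Let $P_t=e^{t\mc A}$, and let $\{\phi_n:n\ge1\}$ be an orthonormal
basis with $\phi_n''=-\lambda_n\phi_n$ and
$\lambda_1<\lambda_2<\cdots$. This differential equation extends
$\phi_n$ to $\bb R$. As recalled in Section \ref{sec7},
\begin{gather}
\label{sl1}
\lambda_n/n^2\to\pi^2\;,\qquad
\sup_{[-1,2]}|\phi_n^{(i)}|\;\le\;C\,n^i\quad(0\le i\le4)\;,\\
\label{sl2}
C^{-1}\Vert f\Vert^2_{H^1}\;\le\;\sum_{n\ge1}n^2\<f,\phi_n\>^2
\;\le\;C\,\Vert f\Vert^2_{H^1}\;,\qquad f\in H^1\;.
\end{gather}
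Let $\mc V$ be the dual of $H^1$, normed by
$\Vert U\Vert^2_{\mc V}=\sum_nn^{-2}U(\phi_n)^2$. The space $L^2(0,1)$
is compactly embedded in $\mc V$. Set
\begin{equation*}
Z_0(x)\;=\;\exp\Big\{E\int_0^x[\rho_0(y)-1/2]\,dy\Big\}\;,\qquad
Z_t\;=\;P_tZ_0\;.
\end{equation*}

\begin{lemma}
\label{pde}
The function $Z$ is strictly positive on $[0,T]\times[0,1]$, and
$t\mapsto Z_t$ is continuous in $H^2$. The height
$h_t=E^{-1}\log Z_t-Et/4$ satisfies
\begin{equation}
\label{hj}
\partial_xh\;=\;\rho-1/2\;,\qquad
\partial_th\;=\;\partial^2_xh-E\,\sigma(\rho)\;.
\end{equation}
For $G\in\mc H_2$ and $0\le s\le t\le T$, $T_{t,s}G$ belongs to
$\mc H_2$ and
\begin{equation}
\label{conj}
\partial_xT_{t,s}G\;=\;Z_s\,P_{t-s}(G'/Z_t)\;.
\end{equation}
\end{lemma}

We turn to the particle system. A function $f$ on $\Lambda_N$ is
identified with the step function equal to $f(j)$ on $[j/N,(j+1)/N)$.
We denote by $\bar\phi(j)$ the average of a function $\phi$ over this
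interval, so that
$\<f,\phi\>=N^{-1}\sum_{j\in\Lambda_N}f(j)\,\bar\phi(j)$. Let
$(\Delta_Nf)(j)=N^2[f(j+1)+f(j-1)-2f(j)]$, and
\begin{equation*}
q\;=\;\sqrt{1+E/N}\;,\qquad\nu\;=\;N^2(q-1)^2\;=\;E^2/4+O(1/N)\;.
\end{equation*}
Let $J_t$ be the number of crossings of $\{0,1\}$ to the right, minus
the number of crossings to the left, up to time $t$. For
$j\in\Lambda_N$, define
\begin{equation*}
h^N_t(j)\;=\;\frac1N\Big\{\sum_{i=1}^j[\eta_t(i)-1/2]-J_t\Big\}\;,
\qquad Z^N_t(j)\;=\;e^{\nu t}\,q^{2Nh^N_t(j)}\;.
\end{equation*}
A crossing of $\{j,j+1\}$ changes these functions only at $j$. If it is
to the right, it lowers $h^N(j)$ by $1/N$ and multiplies $Z^N(j)$ by
$q^{-2}$; if it is to the left, it has the inverse effect.

Since the occupation variables take the values $0$ and $1$,
\begin{equation}
\label{nbr}
\begin{split}
Z^N_t(j+1)\;&=\;Z^N_t(j)\,\big\{q^{-1}+(q-q^{-1})\,\eta_t(j+1)\big\}\;,\\
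Z^N_t(j-1)\;&=\;Z^N_t(j)\,\big\{q-(q-q^{-1})\,\eta_t(j)\big\}\;,
\end{split}
\end{equation}
whenever both sites are in $\Lambda_N$. We \emph{define} $Z^N_t(N)$ and
$Z^N_t(-1)$ by the same formulas, so that \eqref{nbr} holds for all
$j\in\Lambda_N$. This amounts to the boundary conditions
\begin{equation}
\label{drobin}
\begin{split}
N[Z^N_t(0)-Z^N_t(-1)]\;&=\;a_N\,Z^N_t(0)\;,\\
N[Z^N_t(N)-Z^N_t(N-1)]\;&=\;b_N\,Z^N_t(N-1)\;,
\end{split}
\end{equation}
where $a_N=N[1-q+(q-q^{-1})\alpha]=a+O(1/N)$ and
$b_N=N[q^{-1}-1+(q-q^{-1})\beta]=b+O(1/N)$.

By \eqref{rates}, the drift of $Z^N_t(j)$ is
$Z^N_t(j)\{\nu+N^2(q^2-1)[\eta_t(j+1)-\eta_t(j)]\}$. By \eqref{nbr},
this is equal to $q\,(\Delta_NZ^N_t)(j)$. Hence,
\begin{equation}
\label{she}
dZ^N_t(j)\;=\;q\,(\Delta_NZ^N_t)(j)\,dt\;+\;dM_t(j)\;,\qquad
j\in\Lambda_N\;,
\end{equation}
where the $M(j)$ are local martingales which start from $0$. They are
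orthogonal, having no common jumps. As $N(q^2-1)=E$, their predictable
quadratic variations are
\begin{equation}
\label{qv}
\begin{gathered}
d\<M(j)\>_t\;=\;E^2\,Z^N_t(j)^2\,\{\mf s_t(j)+O(1/N)\}\,dt\;,\\
\mf s_t(j)\;=\;\eta_t(j)[1-\eta_t(j+1)]+\eta_t(j+1)[1-\eta_t(j)]
\;\in\;[0,1]\;.
\end{gathered}
\end{equation}

Let $\delta$ be half the minimum of $Z$ on $[0,T]\times[0,1]$, and let
\begin{equation*}
\tau\;=\;T\wedge\inf\{t\ge0:\Vert Z^N_t-Z_t\Vert\ge\delta\}\;.
\end{equation*}
For $t<\tau$ we have $\delta\le\Vert Z^N_t\Vert\le C$. By \eqref{nbr},
any two values of $Z^N_t$ on $\Lambda_N$ differ by a factor at most
$q^N\le e^{E/2}$. Since a jump changes them by a factor at most $q^2$,
and since $Z^N_0(0)=1$, we get, for $t\le\tau$ and $j\in\Lambda_N$,
\begin{equation}
\label{lip}
C^{-1}\;\le\;Z^N_t(j)\;\le\;C\;,\qquad
|Z^N_t(j+1)-Z^N_t(j)|\;\le\;C/N\;.
\end{equation}
In particular, $h^N_t$ is bounded up to time $\tau$. As
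$2N\log q=E+O(1/N)$,
\begin{equation}
\label{log}
E\,(h^N_t-h_t)\;=\;\log(Z^N_t/Z_t)+O(1/N)\;,\qquad t\le\tau\;.
\end{equation}

The fluctuations of $Z^N$, their modes and the corresponding
martingales are
\begin{gather*}
U^N_t\;=\;\sqrt N\,(Z^N_t-Z_t)\;,\qquad
u^N_n(t)\;=\;\<U^N_t,\phi_n\>\;,\\
m^N_n(t)\;=\;\frac1{\sqrt N}\sum_{j\in\Lambda_N}\bar\phi_n(j)\,
M_{t\wedge\tau}(j)\;.
\end{gather*}
For a real number $u$ and a path $m$, the solution of
$v(t)=u-\lambda_n\int_0^tv(s)\,ds+m(t)$ is
\begin{equation*}
\Phi_n(u,m)(t)\;=\;e^{-\lambda_nt}\,u\;+\;m(t)\;-\;
\lambda_n\int_0^te^{-\lambda_n(t-s)}\,m(s)\,ds\;.
\end{equation*}
Since $\lambda_n\ge\lambda_1$, we have, uniformly in $n$,
\begin{equation}
\label{phi}
\sup_{t\le T}|\Phi_n(u,m)(t)|\;\le\;
C\,\Big\{|u|+\sup_{t\le T}|m(t)|\Big\}\;.
\end{equation}

The first proposition gathers all the estimates needed in the proof.

\begin{proposition}
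\label{est}
Under the hypotheses of Theorem \ref{main}, for all $N$:
\begin{itemize}
\item[(a)] $\bb E[\,\Vert U^N_0\Vert^2\,]\le C$;
\item[(b)] $|u^N_n(t)-\Phi_n(u^N_n(0),m^N_n)(t)|\le CN^{-1/2}$ for
$n\le\sqrt N$ and $t\le\tau$;
\item[(c)] $\bb E[\,\sup_{t\le\tau}\Vert U^N_t\Vert^2\,]\le CN^{1/3}$
and $\bb P[\tau<T]\le CN^{-2/3}$;
\item[(d)] $\bb E[\,\sup_{t\le\tau}\sum_{n>\ell}n^{-2}u^N_n(t)^2\,]
\le C(\ell^{-1}+N^{-1/3})$ for $\ell\ge1$.
\end{itemize}
\end{proposition}

The second one identifies the noise. Let $B$ be a space-time white
noise on $[0,T]\times[0,1]$, and set
\begin{equation*}
m_n(t)\;=\;E\int_0^t\!\!\int_0^1\sqrt{2\sigma(\rho_r)}\;Z_r\,\phi_n\;
B(dr\,dx)\;.
\end{equation*}
These are continuous Gaussian martingales. Convergence in law is
denoted by $\Rightarrow$.

\begin{proposition}
\label{clt}
Under the hypotheses of Theorem \ref{main}, suppose that
$U^N_0\Rightarrow U_0$ in $\mc V$ along a subsequence, and take $B$
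independent of $U_0$. Then, along this subsequence and for every
$\ell$,
\begin{equation*}
(U^N_0,m^N_1,\dots,m^N_\ell)\;\Rightarrow\;(U_0,m_1,\dots,m_\ell)
\quad\text{in}\quad\mc V\times D([0,T],\bb R^\ell)\;.
\end{equation*}
\end{proposition}

\section{Proof of Theorem \ref{main}}
\label{sec4}

By Proposition \ref{est}(a), $U^N_0$ is tight in $\mc V$. Thus every
subsequence has a further subsequence along which
$U^N_0\Rightarrow U_0$, and $\Vert U_0\Vert_{\mc V}$ is square
integrable. It suffices to show that, along the latter, $Y^N$ converges
in $D([0,T],\mc H_{-2})$ to a continuous process with the stated
properties. Recall that $\bb P[\tau=T]\to1$.

\smallskip\noindent\emph{Step 1: the limit of $U^N$.}
Let $u_n=\Phi_n(U_0(\phi_n),m_n)$. By Propositions \ref{est}(b) and
\ref{clt}, and by \eqref{phi},
$(u^N_1,\dots,u^N_\ell)\Rightarrow(u_1,\dots,u_\ell)$ in
$D([0,T],\bb R^\ell)$ for every $\ell$. By Proposition \ref{est}(d) and
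Fatou's lemma, the expectation of
$\sup_{t\le T}\sum_{n>\ell}n^{-2}u_n(t)^2$ is at most $C/\ell$. Hence,
almost surely, the series $U_t=\sum_nu_n(t)\,\phi_n$ converges in
$C([0,T],\mc V)$. Proposition \ref{est}(d) also says that, as
$N\to\infty$ and then $\ell\to\infty$, the uniform distance in $\mc V$
between $U^N$ and its first $\ell$ modes vanishes in probability.
Therefore \cite[Theorem 3.2]{b},
\begin{equation*}
U^N\;\Rightarrow\;U\quad\text{in}\quad D([0,T],\mc V)\;.
\end{equation*}
An integration by parts gives
$u_n(t)=e^{-\lambda_nt}U_0(\phi_n)+\int_0^te^{-\lambda_n(t-r)}dm_n(r)$.
In other words, the identity
\begin{equation}
\label{mild}
U_t(f)-U_0(P_tf)\;=\;E\int_0^t\!\!\int_0^1\sqrt{2\sigma(\rho_r)}\;
Z_r\,P_{t-r}f\;B(dr\,dx)
\end{equation}
holds for $f=\phi_n$. Both sides are linear in $f$, and continuous in
probability for the norm of $H^1$. Thus it holds for each $f\in H^1$.

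\smallskip\noindent\emph{Step 2: the limit of $Y^N$.}
Let $G\in\mc H_2$. Since $\eta_t(j)-1/2=N[h^N_t(j)-h^N_t(j-1)]$ and
$G(0)=G(1)=0$, a summation by parts gives
\begin{equation*}
\frac1N\sum_{j=1}^{N-1}G(j/N)\,[\eta_t(j)-1/2]\;=\;-\<h^N_t,G'\>\;.
\end{equation*}
By Lemma \ref{pde}, $\rho_t$ is bounded in $H^1$. A Riemann sum differs
from the integral by at most $1/N$ times the total variation of the
integrand, so that, by \eqref{hj},
\begin{equation*}
\frac1N\sum_{j=1}^{N-1}G(j/N)\,[\rho_t(j/N)-1/2]\;=\;-\<h_t,G'\>
+O\big(\Vert G\Vert_{\mc H_2}/N\big)\;.
\end{equation*}
Subtract these identities and apply \eqref{log}. By \eqref{lip}, up to
time $\tau$,
\begin{equation*}
\log(Z^N_t/Z_t)\;=\;(Z^N_t-Z_t)/Z_t+O\big((Z^N_t-Z_t)^2\big)\;.
\end{equation*}
As $\sup|G'|\le C\Vert G\Vert_{\mc H_2}$, we obtain
\begin{equation}
\label{lin}
\Vert Y^N_t-\Gamma_tU^N_t\Vert_{\mc H_{-2}}\;\le\;
\frac C{\sqrt N}\,\big\{1+\Vert U^N_t\Vert^2\big\}\;,\qquad t\le\tau\;,
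\end{equation}
where $(\Gamma_tU)(G)=-E^{-1}\,U(G'/Z_t)$. By Proposition \ref{est}(c),
the supremum over $t\le\tau$ of the right hand side of \eqref{lin} has
expectation $O(N^{-1/6})$.

Since $H^1$ is an algebra and $t\mapsto1/Z_t$ is continuous in $H^1$,
the operators $\Gamma_t:\mc V\to\mc H_{-2}$ are bounded and depend
continuously on $t$ in operator norm. Hence, by Step 1, $Y^N$ converges
in law in $D([0,T],\mc H_{-2})$ to the continuous process
$Y_t=\Gamma_tU_t$.

\smallskip\noindent\emph{Step 3: the law of the limit.}
Let $f=G'/Z_t$. By \eqref{conj}, $Y_0(T_{t,0}G)=-E^{-1}U_0(P_tf)$ and
$Z_r\,P_{t-r}f=\partial_xT_{t,r}G$. Therefore, by \eqref{mild},
\begin{equation*}
W(t,G)\;=\;-\int_0^t\!\!\int_0^1\sqrt{2\sigma(\rho_r)}\;
\partial_xT_{t,r}G\;B(dr\,dx)\;.
\end{equation*}
These Wiener integrals form a centered Gaussian family with covariance
\eqref{cov}. They are independent of $Y_0=\Gamma_0U_0$, whose norm in
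$\mc H_{-2}$ is square integrable. \qed

\section{Proof of Proposition \ref{est}}
\label{sec5}

(a) As $\rho_0$ is of class $C^1$, for $x\in[j/N,(j+1)/N)$,
\begin{equation*}
h^N_0(x)-h_0(x)\;=\;\frac1N\sum_{i=1}^j\{\eta_0(i)-\rho_0(i/N)\}
+O(1/N)\;.
\end{equation*}
By \eqref{lip} and \eqref{log},
$|Z^N_0-Z_0|\le C\,|h^N_0-h_0|+C/N$, and (a) follows from \eqref{hyp}.

\smallskip
(b) Fix $n\le\sqrt N$, $t\le\tau$, and write $\phi=\phi_n$. Summing by
parts twice and using \eqref{drobin},
\begin{equation*}
\begin{split}
\<\Delta_NZ^N_t,\phi\>\;=\;&\frac1N\sum_{j\in\Lambda_N}Z^N_t(j)\,
(\Delta_N\bar\phi)(j)\\
&+\;Z^N_t(N-1)\,\big\{b_N\,\bar\phi(N-1)
-N[\bar\phi(N)-\bar\phi(N-1)]\big\}\\
&-\;Z^N_t(0)\,\big\{a_N\,\bar\phi(0)
-N[\bar\phi(0)-\bar\phi(-1)]\big\}\;.
\end{split}
\end{equation*}
By Taylor's formula and \eqref{sl1},
$\Delta_N\bar\phi=-\lambda_n\bar\phi+O(n^4/N^2)$, and the two
expressions in braces are $b\,\phi(1)-\phi'(1)+O(n^2/N)$ and
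$a\,\phi(0)-\phi'(0)+O(n^2/N)$. Their main terms vanish by
\eqref{robin}. Since $Z^N_t$ is bounded, $q=1+O(1/N)$ and $n^2\le N$,
\begin{equation*}
q\,\<\Delta_NZ^N_t,\phi_n\>\;=\;-\lambda_n\<Z^N_t,\phi_n\>+O(n^2/N)\;.
\end{equation*}
On the other hand,
$\partial_t\<Z_t,\phi_n\>=-\lambda_n\<Z_t,\phi_n\>$. Hence, by
\eqref{she}, up to time $\tau$,
\begin{equation*}
du^N_n(t)\;=\;-\lambda_n\,u^N_n(t)\,dt\;+\;dm^N_n(t)\;+\;
O(n^2/\sqrt N)\,dt\;.
\end{equation*}
Solving this linear equation gives (b), because
$\int_0^Te^{-\lambda_ns}\,ds\le C/n^2$ by \eqref{sl1}.

\smallskip
(c) Let $L=\lfloor N^{1/3}\rfloor$. By \eqref{qv} and \eqref{lip},
$\<m^N_n\>_T\le CN^{-1}\sum_j\bar\phi_n(j)^2\le C$. Thus, by Doob's
inequality, (a), (b) and \eqref{phi},
\begin{equation}
\label{low}
\bb E\Big[\sup_{t\le\tau}u^N_n(t)^2\Big]\;\le\;C\;,\qquad n\le L\;.
\end{equation}
The other modes are bounded deterministically. For $t\le\tau$, let
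$\widehat Z^N_t$ be the piecewise linear function equal to $Z^N_t(j)$
at $j/N$, $0\le j\le N$. By \eqref{lip},
$\Vert\widehat Z^N_t-Z^N_t\Vert\le C/N$ and
$\Vert\widehat Z^N_t-Z_t\Vert_{H^1}\le C$. Hence, by \eqref{sl2},
\begin{equation}
\label{high}
\sum_{n>L}u^N_n(t)^2\;\le\;CN\Big(\frac1{N^2}+\frac1{L^2}\Big)
\;\le\;CN^{1/3}\;,\qquad t\le\tau\;.
\end{equation}
The first assertion of (c) follows from \eqref{low}, \eqref{high} and
Parseval's identity. If $\tau<T$, then
$\Vert U^N_\tau\Vert^2\ge\delta^2N$ by right continuity, so that the
second one follows from Markov's inequality.

\smallskip
(d) By \eqref{low}, the modes $\ell<n\le L$ contribute at most
$C\sum_{n>\ell}n^{-2}\le C/\ell$. By \eqref{high}, the modes $n>L$
contribute at most $CL^{-2}N^{1/3}\le CN^{-1/3}$. \qed

\section{Proof of Proposition \ref{clt}}
\label{sec6}

We first read the limit of $\mf s$ off the equation for the height.

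\begin{lemma}
\label{mob}
For every integrable function $g$ on $[0,T]\times[0,1]$,
\begin{equation*}
\int_0^T\<\mf s_r,g_r\>\,dr\;\longrightarrow\;
\int_0^T\<2\sigma(\rho_r),g_r\>\,dr\quad\text{in probability.}
\end{equation*}
\end{lemma}

\begin{proof}
Since $\mf s$ and $\sigma(\rho)$ are bounded, by linearity and density
we may assume that $g_r(x)=\mathbf 1\{r\le t\}\,\psi(x)$, where $\psi$
is smooth and has compact support in $(0,1)$. In this proof, constants
may depend on $\psi$.

By \eqref{rates}, for $1\le j\le N-2$, the drift of $h^N_r(j)$ is
\begin{equation*}
N[\eta_r(j+1)-\eta_r(j)]-E\,\eta_r(j)[1-\eta_r(j+1)]\;=\;
\Big(1+\frac E{2N}\Big)(\Delta_Nh^N_r)(j)-\frac E2\,\mf s_r(j)\;.
\end{equation*}
The martingale parts of the $h^N(j)$ are orthogonal, with quadratic
variations bounded by $C$. Thus the martingale part $\mc N_t$ of
$\<h^N_t,\psi\>$ has variance $O(1/N)$. Sum by parts, noting that for
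large $N$ there are no boundary terms. On $\{\tau=T\}$, where $h^N$ is
bounded, we get
\begin{equation*}
\frac E2\int_0^t\<\mf s_r,\psi\>\,dr\;=\;\<h^N_0-h^N_t,\psi\>
+\int_0^t\<h^N_r,\psi''\>\,dr+\mc N_t+O(1/N)\;.
\end{equation*}
By \eqref{lip}, \eqref{log} and Proposition \ref{est}(c),
$\sup_{r\le T}\Vert h^N_r-h_r\Vert\to0$ in probability. Hence the right
hand side converges in probability to
$\<h_0-h_t,\psi\>+\int_0^t\<h_r,\psi''\>\,dr$. By \eqref{hj}, this is
equal to $E\int_0^t\<\sigma(\rho_r),\psi\>\,dr$. As $E>0$, the lemma is
proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
We use the martingale central limit theorem
\cite[Theorem 7.1.4]{ek} in the following form. Consider
$\bb R^\ell$-valued martingales which start from $0$, and whose jumps
are bounded by constants tending to $0$. If their predictable
covariations are continuous, and converge in probability at each time
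to a continuous deterministic function, then the martingales converge
in law to the continuous Gaussian martingale with this covariation.

Let $\mathbf m^N=(m^N_1,\dots,m^N_\ell)$ and
$\mathbf m=(m_1,\dots,m_\ell)$. By \eqref{sl1} and \eqref{lip}, the
jumps of $m^N_n$ are $O(N^{-3/2})$. By \eqref{qv}, for $n,p\le\ell$,
\begin{equation*}
\<m^N_n,m^N_p\>_t\;=\;E^2\int_0^{t\wedge\tau}
\<\mf s_r,(Z^N_r)^2\,\phi_n\,\phi_p\>\,dr+O(\ell/N)\;.
\end{equation*}
By \eqref{lip} and Proposition \ref{est}(c), we may replace $Z^N_r$ by
$Z_r$ and $t\wedge\tau$ by $t$, with an error which vanishes in
probability. By Lemma \ref{mob}, the resulting expression converges in
probability to $\<m_n,m_p\>_t$. Therefore
$\mathbf m^N\Rightarrow\mathbf m$.

To obtain the independence, let $\Theta:\mc V\to[1,2]$ be continuous,
and multiply $\bb P$ by the density
$\Theta(U^N_0)/\bb E[\Theta(U^N_0)]$. This changes only the initial
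distribution of the chain, so $\mathbf m^N$ remains a martingale with
the same covariations. These still converge in probability, because the
density is at most $2$. Thus $\mathbf m^N\Rightarrow\mathbf m$ under
the new measures as well. This means that, for bounded continuous
$\Psi$, along the given subsequence,
\begin{equation*}
\bb E\big[\Theta(U^N_0)\,\Psi(\mathbf m^N)\big]\;\longrightarrow\;
\bb E[\Theta(U_0)]\;\bb E[\Psi(\mathbf m)]\;.
\end{equation*}
The pair $(U^N_0,\mathbf m^N)$ is tight, and this relation identifies
its limit.
\end{proof}

\section{The operator $\mc A$}
\label{sec7}

We recall the classical facts used above. By Sturm-Liouville theory
\cite[Chapter 4]{z}, the eigenfunctions of $\mc A$ form a basis,
$\lambda_n/n^2\to\pi^2$, and $\phi_1$ has no zero in $(0,1)$. It does
not vanish at an endpoint either, since by \eqref{robin} its derivative
would vanish there too. We take $\phi_1>0$. When $\lambda_n\ge1$,
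$\phi_n(x)=c_n\cos(\sqrt{\lambda_n}\,x+\theta_n)$, and
$\Vert\phi_n\Vert=1$ forces $|c_n|\le C$. This gives \eqref{sl1}, and
shows that $P_tf$ is smooth in $(t,x)$ for $t>0$.

The quadratic form of $-\mc A$ has domain $H^1$, and is given by
\begin{equation*}
\mc E(f)\;=\;\Vert f'\Vert^2+a\,f(0)^2-b\,f(1)^2
\;=\;\sum_{n\ge1}\lambda_n\<f,\phi_n\>^2\;.
\end{equation*}
Since $f(0)^2+f(1)^2\le\epsilon\Vert f'\Vert^2+C_\epsilon\Vert f\Vert^2$
for every $\epsilon>0$, \eqref{sl2} follows. In particular, $P_t$ is
strongly continuous on $H^1$. Finally, $\mc E(|f|)=\mc E(f)$, so that
$P_t$ preserves nonnegativity by the Beurling-Deny criterion
\cite[Theorem 1.3.2]{d}.

\begin{proof}[Proof of Lemma \ref{pde}]
As $\rho_0$ is of class $C^1$, $\rho_0(0)=\alpha$ and
$\rho_0(1)=\beta$, the function $Z_0$ lies in the domain of $\mc A$.
Thus $Z_t$ and $Z_t''=P_tZ_0''$ are continuous in $L^2(0,1)$, that is,
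$Z_t$ is continuous in $H^2$. Choose $c>0$ such that $Z_0\ge c\,\phi_1$.
Then $Z_t\ge c\,e^{-\lambda_1t}\phi_1>0$.

Let $\tilde\rho=1/2+\partial_xh=1/2+Z'/(EZ)$. This function is
continuous on $[0,T]\times[0,1]$ and smooth for $t>0$. It starts from
$\rho_0$ and, by \eqref{robin}, its boundary values are $\alpha$ and
$\beta$. From $\partial_tZ=Z''$ we get
\begin{equation*}
\partial_th\;=\;\partial^2_xh+E(\partial_xh)^2-E/4
\;=\;\partial^2_xh-E\,\sigma(\tilde\rho)\;.
\end{equation*}
Differentiating in $x$ shows that $\tilde\rho$ solves \eqref{burgers}.
It takes values in $[0,1]$ by the maximum principle, and
$\tilde\rho=\rho$ by uniqueness. This proves \eqref{hj}.

Let $G\in\mc H_2$, and set
\begin{equation*}
f_s\;=\;P_{t-s}(G'/Z_t)\;,\qquad G_s(x)\;=\;\int_0^xZ_s\,f_s\,dy\;.
\end{equation*}
Then $s\mapsto f_s$ is continuous in $H^1$, $s\mapsto G_s$ is
continuous in $H^2$, $G_t=G$ and $G_s(0)=0$. By the symmetry of
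$P_{t-s}$, $G_s(1)=\<Z_t,G'/Z_t\>=0$, so that $G_s\in\mc H_2$. For
$0<s<t$, since $Z_s$ and $f_s$ both satisfy \eqref{robin},
\begin{equation*}
\partial_sG_s\;=\;\int_0^x(Z_s''f_s-Z_sf_s'')\,dy
\;=\;Z_s'f_s-Z_sf_s'\;.
\end{equation*}
Adding $G_s''=Z_s'f_s+Z_sf_s'$ gives
$\partial_sG_s+G_s''=2(Z_s'/Z_s)\,G_s'=E(2\rho_s-1)\,G_s'$. Thus $G_s$
solves \eqref{back}. By the maximum principle it is the only solution
which is continuous on $[0,t]\times[0,1]$, and \eqref{conj} is proved.
\end{proof}

\end{document}
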